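\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\noise}{\boldsymbol{\eta}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
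\newcommand{\MSG}{\mathrm{MSG}_{\bX,d}(s)}

\title{A short proof of the sharp threshold for testing\\ sparsity of noisy low-degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, De, Nadimpalli, Servedio and White determined when the sparsity of a degree-$d$ multilinear polynomial can be tested from a number of noisy random examples that does not grow with the dimension $n$. For each finitely supported input distribution $\bX$ of mean zero and variance one, they found a computable threshold $\MSG$ for the task of telling $s$-sparse polynomials from those that are $\eps$-far from $T$-sparse:
\begin{itemize}
\item if $T\ge\MSG$, then $O(1)$ examples suffice;
\item if $T<\MSG$, then $\Omega(\log n)$ examples are needed, even without noise.
\end{itemize}
We give a short, self-contained proof. Our tester estimates one fixed list of moments. Its analysis rests on a junta theorem of Kindler--Safra type, which we prove by collapsing the variables into constantly many blocks and applying linear algebra on the resulting small cube. The proof also yields sample complexity polynomial in $1/\eps$, and a singly exponential bound on the threshold in place of a doubly exponential one.
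\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester tries to decide a question about an unknown function from far less data than would be needed to learn it. In statistical settings the tester cannot choose its queries. It sees random points, with labels corrupted by noise. One basic question in this model is whether a regression function is sparse, and the aim is to answer it with a number of examples that is independent of the dimension.

\paragraph{Background: Sparsity testing from noisy examples.}
Chen, De and Servedio~\cite{CDS20} achieved this for linear functions of i.i.d.\ non-Gaussian inputs. In higher degree there is an obstruction: polynomials of different sparsities can have the same output distribution. On uniform signs, for instance, both $x_1$ and $\frac12(x_1x_3+x_2x_3+x_1x_4-x_2x_4)$ output a uniform sign. Bao, De, Nadimpalli, Servedio and White~\cite{BDNSW25} showed that for finitely supported inputs this is the only obstruction.

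Their upper bound takes considerable work. They extend the tail lower bound of Dinur, Friedgut, Kindler and O'Donnell~\cite{DFKO07} to finitely supported product distributions, and derive from it a coarse tester that works for large $T$. They then sharpen that tester in several phases, using cumulant estimates, nets of polynomials, and a comparison between moments and Wasserstein distance~\cite{KV17}.

\paragraph{This work: Counting values.}
The coarse tester of~\cite{BDNSW25} exploits the fact that a sparse polynomial takes only \emph{small} values. We exploit the fact that it takes only \emph{few} values. This property is visible in a fixed number of moments, and a low-degree polynomial that nearly has it is nearly a function of a fixed number of variables. The testing problem then becomes finite-dimensional in one step, and none of the machinery listed above is needed. Beyond textbook analysis and linear algebra, the two sample bounds use only hypercontractivity.

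\paragraph{Other related work.}
Nisan and Szegedy~\cite{NS94} proved that a Boolean function of low degree is a junta. The stability version is due to Friedgut, Kalai and Naor~\cite{FKN02} in degree one and to Kindler and Safra~\cite{KS02} in general. Later proofs include those of Keller and Klein~\cite{KK20}, through iterated derivatives, and Filmus~\cite{Fil22}, through the invariance principle. The result closest to our Theorem~\ref{thm:junta} is that of Dinur, Filmus and Harsha~\cite{DFH19}, who treat functions on the cube that are close to a finite set $A$ of values, with constants depending on $A$. Our version covers all finitely supported inputs, and its constants depend on $A$ only through $|A|$. We prove it from scratch.

\subsection{Our results and techniques}

Fix integers $d,s\ge1$, a real $K\ge1$, and a random variable $\bX$ with mean zero, variance one and $\ell$ support points. A \emph{polynomial} in $x_1,\dots,x_n$ always means a real multilinear polynomial $f=\sum_{|S|\le d}\widehat f(S)\prod_{i\in S}x_i$ of degree at most $d$. Its \emph{sparsity} is its number of nonzero coefficients, and it is \emph{$s$-sparse} if this number is at most $s$. We write $\|f\|_2=(\sum_S\widehat f(S)^2)^{1/2}$. The next two definitions are from~\cite{BDNSW25}.

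\begin{definition}[The testing problem]\label{def:problem}
A nonzero polynomial $p$ is \emph{$\eps$-far from $T$-sparse} if $\|p-g\|_2\ge\eps\|p\|_2$ for every $T$-sparse polynomial $g$. In the \emph{$(\bX,d,\noise,s,T,\eps)$ testing problem}, an algorithm receives independent examples $(\bx,\,p(\bx)+\noise)$, where $\bx\sim\bX^{\otimes n}$, the noise $\noise$ is independent of $\bx$, and $p$ is an unknown polynomial with $1/K\le\|p\|_2\le K$. With probability at least $9/10$, it must accept if $p$ is $s$-sparse and reject if $p$ is $\eps$-far from $T$-sparse. The algorithm may depend on $\bX,d,\noise,s,T,K$ and $\eps$.
\end{definition}

\begin{definition}[Max-Sparsity-Gap]\label{def:msg}
$\MSG$ is the largest $t$ for which there are $n$ and polynomials $p,q$, of sparsities exactly $t$ and exactly $s$, such that $p(\bX^{\otimes n})$ and $q(\bX^{\otimes n})$ have the same distribution.
\end{definition}

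Throughout, we set
\[
L:=\ell^{ds}\qquad\text{and}\qquad N:=d\,2^dL .
\]
An $s$-sparse polynomial involves at most $ds$ variables, so it takes at most $L$ values under $\bX^{\otimes n}$.

\subsubsection{Main result: The sharp threshold}

The following three theorems make up the characterization of~\cite{BDNSW25}.

\begin{theorem}[The threshold is finite and computable]\label{thm:msg}
We have $s\le\MSG\le\Gamma$, where $\Gamma:=N^d$. If the values and probabilities of $\bX$ are rationals of total bit length $\beta$, then $\MSG$ can be computed in time $\beta^{O(1)}\Gamma^{O(\Gamma)}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
If $T<\MSG$, then there is an $\eps>0$, independent of $n$, such that every algorithm for the $(\bX,d,0,s,T,\eps)$ testing problem uses $\Omega_{\bX,d,s}(\log n)$ examples.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
If $T\ge\MSG$ and $\E[\noise^{4L}]<\infty$, then for every $\eps>0$ there is an algorithm for the $(\bX,d,\noise,s,T,\eps)$ testing problem whose number of examples depends only on $\bX,d,\noise,s,T,K$ and $\eps$.
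\end{theorem}

These are slightly stronger than the original statements, where the bound on the threshold is $2^{2d^2(L+3)}$ and all moments of $\noise$ are assumed finite. Section~\ref{sec:effective} adds that the tester can compute its own parameters and needs only $\mathrm{poly}(1/\eps)$ examples when everything else is fixed. We do not reprove the two auxiliary results of~\cite{BDNSW25}, namely the extension of~\cite{DFKO07} and the explicit bound for the coarse tester.

\subsubsection{The structural result}

For $J\subseteq[n]$, let $f_J$ be the part of $f$ made up of the monomials with $S\subseteq J$.

\begin{theorem}[Nearly few values implies nearly few variables]\label{thm:junta}
There are constants $k\ge N$ and $C$, depending only on $\bX$, $d$ and $L$, with the following property. For every $n$, every polynomial $f$ and every nonempty $A\subset\R$ with $|A|\le L$, some $J\subseteq[n]$ with $|J|\le k$ satisfies
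\[
\|f-f_J\|_2\le C\cdot\E_{\bx\sim\bX^{\otimes n}}\big[\dist(f(\bx),A)^2\big]^{1/2}.
\]
\end{theorem}

\paragraph{Proof overview of Theorem~\ref{thm:junta}.}
Sort the variables by influence and deal them cyclically into $k$ blocks. Every block then carries a fixed share of the influence lying outside the top $k$ variables, so it is enough to find one block of small influence. Choose two random inputs and let one sign per block select between them. This turns $f$ into a degree-$d$ function on $\bits^k$. In this fixed dimension, linear algebra rounds it to a degree-$d$ function with at most $L$ values, and such a function ignores most of its coordinates. Some block is therefore usually ignored, and hypercontractivity shows that its influence is small.

\paragraph{Proof overview of Theorem~\ref{thm:upper}.}
We accept when the first $2L$ moments of $p$ appear close to those of some $s$-sparse $q$. In that case $p$ nearly takes its values in the value set of $q$, so it is close to a polynomial in $k$ variables. Compactness in $k$ variables then shows that $p$ is close to $T$-sparse. It matters that $k$ does not depend on the accuracy, so that the accuracy can be chosen last.\footnote{This order of choices is delicate in~\cite{BDNSW25}. There the coarse sparsity bound $\Upsilon(\eps)$ is fixed first. The coarse tester is later run with some $\eps'\ll\eps$ to reject polynomials that are $\eps'$-far from $\Upsilon(\eps)$-sparse, although its stated guarantee at accuracy $\eps'$ concerns the larger value $\Upsilon(\eps')$. Our proof has no such step.}

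\paragraph{Sources of the ideas.}
From~\cite{BDNSW25} we keep the plan of comparing moments and using compactness, the hard instances for the lower bound, the use of real algebraic decision procedures, and the idea of applying the argument of~\cite{NS94} to level sets. Treating blocks of variables as single coordinates is standard in junta testing~\cite{FKRSS04}. Using hypercontractivity to show that a rarely large function is small is central to~\cite{KS02,KK20}. Lemmas~\ref{lem:moments} and~\ref{lem:estimate} are standard devices of the method of moments; see~\cite{Lin89,WY20}. Our contribution is the proof of Theorem~\ref{thm:junta} and the reduction of the testing problem to it.

\section{Preliminaries}\label{sec:prelims}

We identify a polynomial $f$ with the random variable $f(\bX^{\otimes n})$ and write $\|f\|_r=\E[|f|^r]^{1/r}$. The multilinear monomials are orthonormal, so for $r=2$ this agrees with the earlier notation. The \emph{influence} of variable $i$ is $\Inf_i[f]=\sum_{S\ni i}\widehat f(S)^2$. Let $\lambda$ be the least probability of a support point of $\bX$. The letter $C$ denotes constants that depend only on $\bX,d,s,K$.

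\subsection{Hypercontractivity}

\begin{fact}[{\cite[Theorem 10.21]{OD14}}]\label{fact:hyper}
Every polynomial $f$ satisfies $\|f\|_r\le((r-1)/\lambda)^{d/2}\,\|f\|_2$ for all $r\ge2$.
\end{fact}

\subsection{Moment vectors}

Let $\mu(f):=(\E[f],\E[f^2],\dots,\E[f^{2L}])$. Since $|f^j-g^j|\le j|f-g|(|f|+|g|)^{j-1}$, Cauchy--Schwarz and Fact~\ref{fact:hyper} give
\begin{equation}\label{eq:lipschitz}
\|\mu(f)-\mu(g)\|_\infty\le C\|f-g\|_2\qquad\text{whenever }\|f\|_2,\|g\|_2\le K .
\end{equation}

\begin{lemma}\label{lem:moments}
Let $q$ be $s$-sparse, let $A$ be its set of values, and let $f$ be any polynomial.
\begin{enumerate}
\item[(a)] If $\|q\|_2\le K$, then $\|\dist(f,A)\|_2\le C\|\mu(f)-\mu(q)\|_\infty^{1/(2L)}$.
\item[(b)] If $\mu(f)=\mu(q)$, then $f$ and $q$ have the same distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
List $A$ as $a_1,\dots,a_L$, with repetitions if necessary, and let $P(y)=\prod_{i=1}^L(y-a_i)^2$. Then $P(q)=0$ and $P(y)\ge\dist(y,A)^{2L}$, so
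\[
\|\dist(f,A)\|_2^{2L}\le\E[\dist(f,A)^{2L}]\le\E[P(f)]-\E[P(q)] .
\]
The right side is a linear form in $\mu(f)-\mu(q)$, with coefficients taken from $P$. In case (a) the $a_i$, and hence these coefficients, are bounded by a constant, which proves the claim. In case (b) the right side vanishes, so $f$ takes values in $A$. On $A$, the indicator of each point agrees with a univariate polynomial of degree less than $L$. It therefore has the same expectation under $f$ and under $q$.
\end{proof}

\subsection{Estimating moments from noisy labels}

\begin{lemma}\label{lem:estimate}
Suppose $\|p\|_2\le K$ and $\E[\noise^{4L}]<\infty$. From $O_{\bX,d,s,K,\noise}(1/\tau^2)$ labels one can compute a vector $\widetilde\mu$ such that $\|\widetilde\mu-\mu(p)\|_\infty\le\tau$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
Define $h_0=1$ and $h_j(y)=y^j-\sum_{i<j}\binom ji\E[\noise^{j-i}]\,h_i(y)$. By induction and the binomial theorem, $\E[h_j(a+\noise)]=a^j$ for every real $a$. So a label $\by=p(\bx)+\noise$ satisfies $\E[h_j(\by)]=\E[p^j]$. For $j\le2L$ the variance of $h_j(\by)$ is bounded by a constant, because $\|\by\|_{4L}\le\|p\|_{4L}+\|\noise\|_{4L}$ is bounded by Fact~\ref{fact:hyper}. Let $\widetilde\mu_j$ be the empirical mean of $h_j(\by)$, and apply Chebyshev's inequality and a union bound over $j$.
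\end{proof}

\section{Structural results for polynomials with few values}\label{sec:structural}

In this section $L$ may be any positive integer, and $N=d2^dL$ as before.

\subsection{Two lemmas on the Boolean cube}

The first lemma is the influence count of~\cite{NS94}, summed over level sets.

\begin{lemma}\label{lem:exact}
A function $G:\bits^k\to\R$ of degree at most $d$ with at most $L$ values depends on fewer than $N$ coordinates.
\end{lemma}

\begin{proof}
For each value $a$, the indicator $g_a$ of $\{G=a\}$ equals $\prod_{a'\ne a}(G-a')/(a-a')$, where $a'$ ranges over the other values. So it has degree at most $d(L-1)$. Let $\bz$ be uniform on the cube, and let $\bz^{\oplus b}$ be $\bz$ with coordinate $b$ flipped. By Parseval's identity,
\[
\sum_b\Pr[G(\bz)\ne G(\bz^{\oplus b})]
=\frac12\sum_{a,b}\E\big[(g_a(\bz)-g_a(\bz^{\oplus b}))^2\big]
=2\sum_{a,S}|S|\,\widehat{g_a}(S)^2\le2d(L-1),
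\]
where the last step uses $\sum_a\E[g_a^2]=1$.

If $G$ depends on coordinate $b$, then $G(z)-G(z^{\oplus b})$ is $z_b$ times a nonzero multilinear polynomial of degree at most $d-1$. That polynomial is nonzero with probability at least $2^{1-d}$: however we fix the variables outside one of its top-degree monomials, some setting of the remaining variables gives a nonzero value. Hence there are at most $d2^d(L-1)<N$ such coordinates $b$.
\end{proof}

\begin{lemma}\label{lem:round}
There is a constant $C_0=C_0(k,d,L)$ with the following property. Suppose $F:\bits^k\to\R$ has degree at most $d$, and all its values lie within $R$ of a set $A$ with $|A|\le L$. Then some $G:\bits^k\to\R$ of degree at most $d$ with at most $L$ values satisfies $\max_z|F(z)-G(z)|\le C_0R$.
\end{lemma}

\begin{proof}
Partition the cube into at most $L$ cells by assigning to each $z$ a point of $A$ nearest to $F(z)$. Let $V$ be the space of functions that are constant on each cell, and let $U$ be the space of functions of degree at most $d$. In the maximum norm, $\dist(F,V)\le R$.

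Both $\dist(\cdot,V)$ and $\dist(\cdot,U\cap V)$ are seminorms on $U$ that vanish exactly on $U\cap V$. They are thus norms on the finite-dimensional space $U/(U\cap V)$, and so are equivalent. This gives $\dist(F,U\cap V)\le C_VR$, where $C_V$ depends only on $d$ and the partition. Let $G$ be a point of $U\cap V$ nearest to $F$, and let $C_0$ be the largest $C_V$ over the finitely many partitions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:junta}}

Let $H=(3/\lambda)^{d/2}$ and $k=\lceil16H^4N\rceil$, and write $\rho=\|\dist(f,A)\|_2$. We may assume $n>k$, since otherwise $J=[n]$ works. Number the variables so that $\Inf_1[f]\ge\dots\ge\Inf_n[f]$, and set
\[
J=[k],\qquad B_b=\{b,\,b+k,\,b+2k,\dots\}\cap[n]\quad\text{for }b\in[k].
\]
Draw $\bx,\bx'\sim\bX^{\otimes n}$ independently. For $z\in\bits^k$, let $\bx^z$ agree on block $B_b$ with $\bx$ if $z_b=1$ and with $\bx'$ if $z_b=-1$. With $\mathbf 1$ denoting the all-ones point, define
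\[
\bF(z)=f(\bx^z)\qquad\text{and}\qquad\bD_b=\bF(\mathbf 1)-\bF(\mathbf 1^{\oplus b}).
\]

\paragraph{Step 1: Every block controls the error.}
Fix $b$. The difference $\bD_b$ is a multilinear polynomial of degree at most $d$ in the $2n$ coordinates of $(\bx,\bx')$. Monomials of $f$ that miss $B_b$ cancel in $\bD_b$, and each of the others contributes two monomials, all distinct. Thus $\|\bD_b\|_2^2=2\sum_{S\cap B_b\ne\emptyset}\widehat f(S)^2$.

Each $i>k$ lies in an interval $[j,j+k-1]$ with $j\in B_b$, and then $\Inf_i[f]\le\Inf_j[f]$. Therefore
\begin{equation}\label{eq:tail}
\|f-f_J\|_2^2\le\sum_{i>k}\Inf_i[f]\le k\sum_{j\in B_b}\Inf_j[f]\le kd\sum_{S\cap B_b\ne\emptyset}\widehat f(S)^2\le kd\,\|\bD_b\|_2^2 .
\end{equation}

\paragraph{Step 2: Some block is usually ignored.}
Every coordinate of $\bx^z$ is an affine function of a single $z_b$, so $\bF$ has degree at most $d$ in $z$. Let $\bR=\max_z\dist(\bF(z),A)$. Each $\bx^z$ is distributed as $\bX^{\otimes n}$, so bounding the maximum of the squares by their sum gives $\|\bR\|_2\le2^{k/2}\rho$.

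For each outcome of $(\bx,\bx')$, Lemma~\ref{lem:round} gives a function $\bG$ with $|\bF-\bG|\le C_0\bR$ everywhere. By Lemma~\ref{lem:exact}, $\bG$ depends on fewer than $N$ of its $k$ coordinates. By averaging, there is a fixed $b$ such that the event $\mathcal E$ that $\bG$ depends on $z_b$ has probability at most $N/k\le(2H)^{-4}$.

\paragraph{Step 3: That block has small influence.}
Outside $\mathcal E$ we have $\bG(\mathbf 1)=\bG(\mathbf 1^{\oplus b})$, and hence $|\bD_b|\le2C_0\bR$. On $\mathcal E$ we use Cauchy--Schwarz and the bound $\|\bD_b\|_4\le H\|\bD_b\|_2$ from Fact~\ref{fact:hyper}. Together these give
\[
\|\bD_b\|_2\le\Pr[\mathcal E]^{1/4}\|\bD_b\|_4+2C_0\|\bR\|_2\le\tfrac12\|\bD_b\|_2+2C_0\,2^{k/2}\rho .
\]
So $\|\bD_b\|_2\le4C_0\,2^{k/2}\rho$, and~\eqref{eq:tail} proves the theorem with $C=4C_0\sqrt{kd\,2^k}$.\qed

\section{Proof of Theorem~\ref{thm:msg}: The threshold is finite and computable}\label{sec:msg}

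\paragraph{Finiteness.}
Taking $p=q$ in Definition~\ref{def:msg} gives $\MSG\ge s$. Now let $p$ have the same distribution as an $s$-sparse polynomial, and let $u\ne v$ be support points of $\bX$. Then $p$ takes at most $L$ values on $\{u,v\}^n$. The substitution $x_i=\frac{u+v}2+\frac{u-v}2z_i$ preserves multilinearity, degree, and the set of variables that occur. By Lemma~\ref{lem:exact}, at most $N-1$ variables occur in $p$. These variables form at most $N^d=\Gamma$ monomials of degree at most $d$, so $\MSG\le\Gamma$.

\paragraph{Computability.}
We use the following result of Renegar~\cite{Ren92}. Given $c$ equations and strict or weak inequalities of degree at most $D$ in $e$ real unknowns, with integer coefficients of bit length at most $\beta'$, solvability can be decided in time $(\beta')^{O(1)}(cD)^{O(e)}$.

By the previous paragraph, we may take both polynomials in Definition~\ref{def:msg} to be in $x_1,\dots,x_{N-1}$. Enumerate the at most $4^\Gamma$ pairs of monomial sets for $(p,q)$ in which the second set has size $s$. For each pair, decide whether nonzero coefficients exist with $\mu(p)=\mu(q)$. By Lemma~\ref{lem:moments}(b), this equation is equivalent to equality in distribution. Output the largest size of the first set in a solvable pair.

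Each system has $O(\Gamma)$ unknowns and constraints, and degree at most $2L\le\Gamma$. It is written down by expanding the powers of $p$ and $q$ and averaging over the $\ell^{N-1}\le\Gamma^\Gamma$ inputs, and its coefficients have $(\beta\Gamma)^{O(1)}$ bits. The total time is $\beta^{O(1)}\Gamma^{O(\Gamma)}$.\qed

\section{Proof of Theorem~\ref{thm:lower}: The lower bound}\label{sec:lower}

Let $p$ and $q$ attain the maximum in Definition~\ref{def:msg}. By Section~\ref{sec:msg} we may regard both as polynomials in $N$ variables. They have the same second moment, so we may scale them to have $\|p\|_2=\|q\|_2=1$. Let $\eps$ be the least magnitude of a nonzero coefficient of $p$. A $T$-sparse polynomial omits some monomial of $p$, so $p$ is $\eps$-far from $T$-sparse.

Split off $w=\lfloor n/N\rfloor$ disjoint blocks of $N$ variables. For $f\in\{p,q\}$, let $\mathcal D_f$ be the distribution of $m$ noiseless examples labeled by $f$ applied to one uniformly random block, the same for all examples. Let $\mathcal D_0$ be the distribution in which the $m$ labels are instead drawn independently of the inputs, from the common output distribution of $p$ and $q$.

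Write $\pi(y)$ for the probability of a label vector $y$. At most $L^m$ vectors have $\pi(y)>0$. The likelihood ratio of $\mathcal D_f$ to $\mathcal D_0$ is $\bZ/(w\pi(\by))$, where $\by$ is the label vector and $\bZ$ is the number of blocks on which $f$ reproduces all $m$ labels. Under $\mathcal D_0$, given $\by=y$, the count $\bZ$ is binomial with parameters $w$ and $\pi(y)$. By Cauchy--Schwarz,
\[
4\,\dtv(\mathcal D_f,\mathcal D_0)^2\le\E_{\mathcal D_0}\bigg[\Big(\frac{\bZ}{w\pi(\by)}-1\Big)^2\bigg]=\sum_{y:\,\pi(y)>0}\pi(y)\,\frac{1-\pi(y)}{w\pi(y)}\le\frac{L^m}w .
\]
Hence $\dtv(\mathcal D_p,\mathcal D_q)\le\sqrt{L^m/w}$. A tester with $m$ examples accepts $\mathcal D_q$ with probability at least $9/10$ and $\mathcal D_p$ with probability at most $1/10$. This forces $L^m\ge0.64\,w$, so $m=\Omega_{\bX,d,s}(\log n)$.\qed

\section{Proof of Theorem~\ref{thm:upper}: The upper bound}\label{sec:upper}

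Fix $T\ge\MSG$, and let $\Delta(f)$ be the least value of $\|f-g\|_2$ over $T$-sparse $g$. Equivalently, $\Delta(f)$ is the Euclidean norm of the coefficients of $f$ other than the $T$ largest in magnitude. The function $\Delta$ is $1$-Lipschitz, and neither $\Delta$ nor $\mu$ changes when variables are renamed.

\subsection{Matching moments force closeness to sparsity}

\begin{proposition}\label{prop:separate}
For every $\eps>0$ there is a $\delta>0$, independent of the number of variables, with the following property. If $\|p\|_2,\|q\|_2\le K$, the polynomial $q$ is $s$-sparse, and $\|\mu(p)-\mu(q)\|_\infty\le\delta$, then $\Delta(p)<\eps/K$.
\end{proposition}

\begin{proof}
Let $k\ge N\ge ds$ be given by Theorem~\ref{thm:junta}, and let $\theta=\eps/(2K)$.

\emph{The case of $k$ variables.} Let $\mathcal K$ be the compact set of pairs $(g,q)$ of polynomials in $x_1,\dots,x_k$ with $\|g\|_2,\|q\|_2\le K$ and $q$ $s$-sparse. We claim that on $\mathcal K$,
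\begin{equation}\label{eq:zero}
\mu(g)=\mu(q)\quad\Longrightarrow\quad\Delta(g)=0 .
\end{equation}
Indeed, $g$ and $q$ then have the same distribution, by Lemma~\ref{lem:moments}(b). Add to both the same sum of fresh variables, chosen to bring the sparsity of $q$ up to exactly $s$. The distributions still agree, so $g$ has sparsity at most $\MSG\le T$.

By~\eqref{eq:zero}, the continuous function $\|\mu(g)-\mu(q)\|_\infty$ has no zero on the compact set $\{(g,q)\in\mathcal K:\Delta(g)\ge\theta\}$. So there is a $\gamma>0$ such that on $\mathcal K$,
\begin{equation}\label{eq:gamma}
\|\mu(g)-\mu(q)\|_\infty\le\gamma\quad\Longrightarrow\quad\Delta(g)<\theta .
\end{equation}

\emph{The general case.} Let $p$ and $q$ satisfy the hypotheses with some $\delta\le1$. Apply Theorem~\ref{thm:junta} to $p$, taking $A$ to be the set of values of $q$, and let $g=p_J$. Then $\|g\|_2\le K$. By Lemma~\ref{lem:moments}(a) and then~\eqref{eq:lipschitz}, there is a constant $C_1=C_1(\bX,d,s,K)$ with
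\[
\|p-g\|_2\le C_1\delta^{1/(2L)}\qquad\text{and}\qquad\|\mu(g)-\mu(q)\|_\infty\le C_1\delta^{1/(2L)} .
\]
Choose
\begin{equation}\label{eq:delta}
\delta=\min\{1,\ \gamma/C_1,\ \theta/C_1\}^{2L}.
\end{equation}
After renaming the variables of $g$ and of $q$ separately, we have $(g,q)\in\mathcal K$. So~\eqref{eq:gamma} gives $\Delta(g)<\theta$, and $\Delta(p)\le\Delta(g)+\|p-g\|_2<2\theta=\eps/K$.
\end{proof}

\subsection{The algorithm}

Let $\delta$ be as in Proposition~\ref{prop:separate}. The tester has two steps.
\begin{enumerate}
\item Compute $\widetilde\mu$ as in Lemma~\ref{lem:estimate}, with $\tau=\delta/2$.
\item Accept if and only if some $s$-sparse $q(x_1,\dots,x_{ds})$ with $\|q\|_2\le K$ has $\|\widetilde\mu-\mu(q)\|_\infty\le\delta/2$.
\end{enumerate}
It uses $O(1/\delta^2)$ examples, a number independent of $n$. With probability at least $9/10$ we have $\|\widetilde\mu-\mu(p)\|_\infty\le\delta/2$; assume that this holds.

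\medskip\noindent\textbf{Completeness.} If $p$ is $s$-sparse, then $p$ itself, with its variables renamed, serves as $q$. The tester accepts.

\medskip\noindent\textbf{Soundness.} If the tester accepts with witness $q$, then $\|\mu(p)-\mu(q)\|_\infty\le\delta$. Proposition~\ref{prop:separate} gives $\Delta(p)<\eps/K\le\eps\|p\|_2$, so $p$ is not $\eps$-far from $T$-sparse.

\medskip This proves Theorem~\ref{thm:upper}.\qed

\subsection{Computing $\delta$, and its dependence on $\eps$}\label{sec:effective}

The two remarks below are not needed for the theorems above.

\paragraph{The tester can compute $\delta$.}
Suppose that $\bX$, $K$ and $\eps$ are given by rational numbers. For rational $\gamma$, the assertion that~\eqref{eq:gamma} holds on $\mathcal K$ is a first-order sentence over the reals with rational coefficients, so it is decidable by Tarski's theorem~\cite{Tar51}. Trying $\gamma=1,\frac12,\frac13,\dots$ therefore finds a valid $\gamma$. A valid integer $C_0$ for Lemma~\ref{lem:round} is found in the same way. Our estimates bound $C_1$ explicitly in terms of $C_0$, so~\eqref{eq:delta} yields a valid $\delta$. Step~2 of the tester is itself an existential sentence over the reals, of size independent of $n$.

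\paragraph{Polynomially many examples suffice.}
We use \L{}ojasiewicz's inequality~\cite[Corollary 2.6.7]{BCR98}: if $\phi$ and $\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\psi$ vanishes wherever $\phi$ does, then $|\psi|^a\le c|\phi|$ for some integer $a\ge1$ and some $c>0$. By~\eqref{eq:zero}, it applies on $\mathcal K$ to $\phi=\|\mu(g)-\mu(q)\|_\infty$ and $\psi=\Delta(g)$. Thus~\eqref{eq:gamma} holds with $\gamma=\theta^a/(2c)$, where $a$ and $c$ depend only on $\bX,d,s,T,K$. For $\eps\le1$, \eqref{eq:delta} then gives $\delta=\Omega(\eps^{2La})$, and the tester uses $O(\eps^{-4La})$ examples.

\end{document}
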